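\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,nicefrac,times}
\usepackage[linesnumbered,algoruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\lo}{\mathbf{l}}
\newcommand{\up}{\mathbf{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
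\newcommand{\anchor}{\textnormal{\texttt{anchor}}}

\title{If it is Bad and You Cannot Drop it -- Tight Bounds for\\ Submodular Maximization over Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of a non-negative, not necessarily monotone, submodular function over the bases of a matroid.
What can be achieved depends on the fractional base packing number $\nu$ of the matroid.
For $1<\nu\le 2$, [Vondr\'ak FOCS '09] gave an approximation of $\frac12(1-\nicefrac1\nu)$ and showed that $1-\nicefrac1\nu$ cannot be beaten in general.
A gap that approaches a factor of $2$ has remained since.

We determine the optimal approximation for every $1<\nu\le\nu_0\approx1.88$. It equals
\[
\alpha(\nu)=\Big(\frac{\nu}{\nu-1}+\frac{1}{e-1}\Big)^{-1}.
\]
A polynomial time algorithm comes arbitrarily close to $\alpha(\nu)$, and doing better requires exponentially many value queries.
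Both bounds are new.
For larger $\nu$ the algorithm achieves $\nicefrac1e$, which narrows the range for matroids with two disjoint bases from $[0.25,0.394]$ to $[0.367,0.388]$.
For monotone functions the same algorithm achieves $1-\nicefrac1e$.
The algorithm fixes the point at which a measured greedy process is to end, and learns from the trajectory that leads there.
As applications, we find the exact correlation gap of non-monotone submodular functions with bounded marginals, and obtain tight bounds for selection under group fairness constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f\colon 2^U\to\RR_+$ is submodular if the marginal value $f(S+i)-f(S)$ of an element $i\notin S$ can only decrease as $S$ grows.\footnote{We write $S+i$ for $S\cup\{i\}$. A function is monotone if none of its marginal values is negative.}
Coverage functions have this property, and so do the cut functions of graphs and hypergraphs.
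Maximizing such functions under matroid constraints has been a testing ground for approximation algorithms since the work of Fisher, Nemhauser and Wolsey~\cite{FNW78}.

A matroid $\Mcal=(U,\Ical)$ gives rise to two maximization problems: one over its independent sets $\Ical$, and one over its bases $\Bcal$.
This work is about the second, which we denote by Sub-Base: $\max\{f(S)\colon S\in\Bcal\}$.
It models tasks in which quotas must be met or connectivity must be provided.
For monotone $f$ the two problems coincide, and the optimal approximation is $1-\nicefrac1e$~\cite{CCPV11,NW78}.
For general $f$, Sub-Base contains the independence problem as a special case.\footnote{Add many dummy elements that contribute nothing to $f$, and truncate to the original rank. The packing number of the new matroid can be made as large as desired.}

The independence problem has seen steady progress.
The measured continuous greedy algorithm of Feldman, Naor and Schwartz~\cite{FNS11} achieves $\nicefrac1e$.
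Buchbinder and Feldman~\cite{BF24} reached $0.401$, and Aggarwal and Du~\cite{AD26} recently obtained $2\sqrt3-3\approx0.464$ for the continuous relaxation.
The best hardness bound is $\nicefrac8{17}\approx0.471$, due to Feldman and Kuhnle~\cite{FK26}.
Our starting point is the work of Kulik, Oliveira, Schwartz and Singh~\cite{KOSS26}.
Building on~\cite{GKSS26}, they turned the measured continuous greedy into a Poisson process that achieves $\nicefrac1e$ for general functions and $1-\nicefrac1e$ for monotone ones.
Their process copes with non-monotonicity by dropping elements from its solution.

In Sub-Base this is not an option.
An element can leave the solution only if another one enters, and the newcomer may be more harmful.
The relevant parameter is the \emph{fractional base packing number} $\nu$, the largest total weight that can be put on the bases so that no element is covered more than once.
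For instance, a matroid with two disjoint bases has $\nu\ge2$.
Lee, Mirrokni, Nagarajan and Sviridenko~\cite{LMNS10} gave an approximation of $\nicefrac16$ for such matroids.
Vondr\'ak~\cite{V13} gave $\frac12(1-\nicefrac1\nu)$ for $1<\nu\le2$.
As an application of the symmetry gap technique, which he introduced in the same paper, he showed that $1-\nicefrac1\nu$ cannot be beaten when $\nu=\ell/(\ell-1)$ for an integer $\ell\ge2$.
Oveis Gharan and Vondr\'ak~\cite{OV11} lowered the hardness to $1-e^{-1/2}$ for $\nu=2$, and their instance gives $1-e^{-(1-1/\nu)}$ for the other values of this form.

To our knowledge, these bounds have not been improved.
The progress on the independence problem does not help, since padding a solution to a base loses a factor of $1-\nicefrac1\nu$.
Even an optimal algorithm for independent sets would therefore stay below Vondr\'ak's guarantee.

\subsection{Our Results}\label{sec:results}

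Throughout, $n=|U|$, the function $f$ is given by a value oracle, and $O$ is an optimal base. Define
\[
\alpha(\nu)=\Big(\frac{\nu}{\nu-1}+\frac1{e-1}\Big)^{-1}
\qquad\text{and}\qquad
\nu_0=\frac{e^2-e-1}{e^2-2e}\approx1.88 .
\]
The function $\alpha$ is increasing, and $\alpha(\nu_0)=\nicefrac1e$.
Our first result is an algorithm, which we call Anchored Measured Greedy.

\begin{theorem}\label{thm:alg}
Let $f\colon2^U\to\RR_+$ be submodular, let $\Mcal$ have fractional base packing number $\nu>1$, and let $0<\varepsilon\le1$.
Anchored Measured Greedy runs in time polynomial in $n$ and $\nicefrac1\varepsilon$, and returns a base $A$ with
\[
\E[f(A)]\ge(1-\varepsilon)\min\{\alpha(\nu),\nicefrac1e\}\,f(O).
\]
If $f$ is monotone, then $\E[f(A)]\ge(1-\varepsilon)(1-\nicefrac1e)f(O)$.
\end{theorem}

Our second result is a matching hardness bound.
In it, a base of a partition matroid takes a prescribed number of elements from each part.

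\begin{theorem}\label{thm:hard}
Fix $\nu>1$ and $\delta>0$.
Every randomized algorithm that achieves an approximation of $\alpha(\nu)+\delta$ for Sub-Base, on all partition matroids with fractional base packing number at least $\nu$, makes exponentially many value queries.
\end{theorem}

\begin{corollary}
For every $1<\nu\le\nu_0$, the optimal approximation for Sub-Base on matroids with fractional base packing number at least $\nu$ is $\alpha(\nu)$.
\end{corollary}

Neither of the earlier bounds was tight, as the following table of rounded values shows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\nu$ & algorithm of~\cite{V13} & Theorem~\ref{thm:alg} & Theorem~\ref{thm:hard} & hardness of~\cite{OV11}\\\hline
$\nicefrac43$ & $0.125$ & $0.218$ & $0.218$ & $0.221$\\
$\nicefrac32$ & $0.167$ & $0.279$ & $0.279$ & $0.283$\\
$2$ & $0.250$ & $0.368$ & $0.387$ & $0.393$
\end{tabular}
\end{center}

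Two remarks are in order.
First, we do not determine the optimal approximation for $\nu>\nu_0$, and in particular a gap of about $5\%$ remains at $\nu=2$.
For large $\nu$ neither theorem is tight.
Padding the solution of~\cite{AD26} beats $\nicefrac1e$ once $\nu\ge5$, and the hardness bound $\nicefrac8{17}$ of~\cite{FK26} applies to every $\nu$.
Second, Theorem~\ref{thm:alg} extends both approximation guarantees of~\cite{KOSS26} from independent sets to the bases of any matroid with $\nu\ge\nu_0$.
It does not retain their running time.

\paragraph{Applications.}
For $\x\in[0,1]^U$, let $R\sim\x$ be a random set that contains each $i$ independently with probability $x_i$.
The multilinear extension is $F(\x)=\E_{R\sim\x}[f(R)]$.
The concave closure $f^+(\x)$ is the maximum of $\E[f(R)]$ over all random sets with marginals $\x$.
The ratio between the two is known as the correlation gap.
Chekuri and Livanos~\cite{CL24} proved that it is at least $(1-p)(1-\nicefrac1e)$ when all coordinates of $\x$ are at most $p$.
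They also showed that it can be as small as $1-e^{-(1-p)}$, and left the exact value open.
We show that their example is the worst one, for every $p$.

\begin{theorem}\label{thm:gap}
Let $f\colon2^U\to\RR_+$ be submodular and let $p\in[0,1]$. Every $\x\in[0,p]^U$ satisfies $F(\x)\ge(1-e^{-(1-p)})f^+(\x)$.
\end{theorem}

The second application is to the fairness constraints of El Halabi et al.~\cite{EMNTT20}.
Here $U$ is partitioned into groups $U_1,\dots,U_m$, and a set $S$ is \emph{fair} if $|S|\le k$ and $\underline k_j\le|S\cap U_j|\le\overline k_j$ for all $j$.
For non-monotone objectives, the difficulty is governed by the \emph{excess ratio} $q=1-\max_j\underline k_j/|U_j|$.

\begin{theorem}\label{thm:fair}
Fix $0<q<1$ and let $\alpha_q=(\frac1q+\frac1{e-1})^{-1}$.
On instances with excess ratio at least $q$, a non-negative submodular function can be maximized over the fair sets within $(1-\varepsilon)\min\{\alpha_q,\nicefrac1e\}$ in polynomial time.
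Beating $\alpha_q$ by a constant requires exponentially many value queries.
Hence $\alpha_q$ is the optimal approximation for all $q\le1-\nicefrac1{\nu_0}\approx0.468$.
\end{theorem}

\subsection{Our Techniques}\label{sec:techniques}

\paragraph{Anchoring.}
When the measured continuous greedy follows a fixed direction $\x$, it solves $\dot y_i=x_i(1-y_i)$ from the origin and ends at $y_i=1-e^{-x_i}$.
This point lies below the base polytope, and the padding that it needs is invisible to the process.
We therefore choose the end point $\y$ first, inside the base polytope, and solve the same equation backwards in time.
We call $\y$ the anchor.
The trajectory now starts at some non-zero point, whose value we only need to be non-negative.
The padding is present from the start, so all marginal values take it into account.

This makes the definition circular.
The trajectory depends on $\x$, while $\x$ should be a best response to the marginals along the trajectory.
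Online gradient ascent resolves the circularity.
The scheme of bounding $f(O)$ by the value of one point plus a linear term, and then learning the linear term away, is not ours.
It descends from non-oblivious local search~\cite{FW14}, and was developed for continuous problems in~\cite{ZDCHY22,PA24,Lu26,AD26}.
The special case of our Lemma~\ref{lem:linear} in which the trajectory starts at the origin is essentially the linearization of Lu et al.~\cite{Lu26}.
What we add is the freedom to choose the anchor, and the analysis that says how to use it.

\paragraph{Charging damage to single elements.}
The usual bound $F(\w\vee\1_O)\ge(1-\|\w\|_\infty)f(O)$ from~\cite{FNS11} looks at the worst coordinate at each time.
This is too lossy for us, because the worst coordinate changes along the trajectory.
Instead, we bound the damage done to $f(O)$ by a single linear function that is valid at all times.
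We can then integrate over time first and take the worst coordinate afterwards.
The outcome is an explicit upper bound on each coordinate of the anchor.
The constant $\alpha(\nu)$ comes from fitting a point of the base polytope under these upper bounds.

\paragraph{The hard instance.}
Our bound on the anchor is tight for elements with $x_i=1$ and for elements with $x_i=0$, and slack in between.
The instances of~\cite{V13,OV11} use one type of harmful element, whose density is $\nicefrac1\nu$.
We use two types and place them in the same part of the matroid.
The optimum takes almost all elements of the first type and none of the second.
The weights are set so that an algorithm gains nothing by trading one type for the other.

\subsection{Additional Related Work}\label{sec:related}

Without constraints, the optimal approximation is $\nicefrac12$~\cite{BFNS15,FMV11}.
Bases of uniform matroids were studied by Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS14}.
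Over a general convex set $K\subseteq[0,1]^U$, the optimal approximation for the continuous analogue of Sub-Base is $\frac14(1-\min_{\z\in K}\|\z\|_\infty)$, as shown by Mualem and Feldman~\cite{MF23}.
For a base polytope this expression equals $\frac14(1-\nicefrac1\nu)$, so the matroid structure is essential to Theorem~\ref{thm:alg}.
Chekuri et al.~\cite{CRSVZ26} recently studied monotone objectives over the common bases of two matroids.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects the tools we use.
Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:alg}.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

Vectors are compared coordinate by coordinate, $\vee$ is the coordinate-wise maximum, and $\x(S)=\sum_{i\in S}x_i$.
As is usual for continuous algorithms, we count operations on real numbers at unit cost.

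\paragraph{Matroids.}
The matroid is given by an independence oracle and has rank $k\ge1$.
Loops belong to no base, so we delete them.
Let $P$ be the base polytope, that is, the convex hull of $\{\1_B\colon B\in\Bcal\}$.
Dividing a packing by its total weight shows that
\[
\nicefrac1\nu=\min\{\|\z\|_\infty\colon\z\in P\}.
\]
If $\nu>1$, then every element is avoided by some base, and averaging $n$ such bases gives $1-\nicefrac1\nu\ge\nicefrac1n$.
The number $\nu$, and the Euclidean projection $\Pi_P$ onto $P$, can be computed in polynomial time by means of submodular minimization~\cite{F05,S03}.

The next lemma is a standard property of base polytopes.
We include its proof in Appendix~\ref{app:properties}.

\begin{lemma}\label{lem:box}
Let $\mathbf0\le\lo\le\up$. Suppose that $\lo$ lies below some point of $P$, and that $\up$ lies above some point of $P$.
Then a point $\y\in P$ with $\lo\le\y\le\up$ exists and can be found in polynomial time.
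\end{lemma}

\begin{lemma}[Pipage rounding~\cite{CCPV11,V13}]\label{lem:pipage}
Given $\y\in P$, one can sample in polynomial time a base $A$ such that $\E[f(A)]\ge F(\y)$ for every submodular function $f$.
\end{lemma}

\paragraph{Submodular Functions.}
The following lemma distributes among single elements the damage that can be done to a set by adding to it.
It combines the standard monotonization of a submodular function with Edmonds' greedy algorithm, and is proved in Appendix~\ref{app:properties}.

\begin{lemma}\label{lem:damage}
Let $f\colon2^U\to\RR_+$ be submodular and let $S\subseteq U$.
There is a vector $\kappa\in\RR_+^U$ that vanishes on $S$, satisfies $\kappa(U)\le f(S)$, and has
\[
F(\w\vee\1_S)\ge f(S)-\ip{\kappa}{\w}\qquad\text{for all }\w\in[0,1]^U .
\]
\end{lemma}

\paragraph{Symmetry Gap.}
Let $f\colon2^X\to\RR_+$ be submodular, let $\Fcal\subseteq2^X$, and let $P(\Fcal)$ be the convex hull of $\{\1_S\colon S\in\Fcal\}$.
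Let $\Gcal$ be a group of permutations of $X$, and write $\bar\x$ for the average of $\x$ over $\Gcal$.
The instance $(f,\Fcal)$ is \emph{strongly symmetric} if $f$ is invariant under $\Gcal$, and membership of $S$ in $\Fcal$ depends only on $\overline{\1_S}$.
Its \emph{symmetry gap} is
\[
\gamma=\frac{\max\{F(\bar\x)\colon\x\in P(\Fcal)\}}{\max\{F(\x)\colon\x\in P(\Fcal)\}}.
\]
For an integer $N\ge1$, the $N$-fold \emph{refinement} of $\Fcal$ consists of the sets $S\subseteq X\times[N]$ for which the vector $\big(|S\cap(\{i\}\times[N])|/N\big)_{i\in X}$ lies in $P(\Fcal)$.

\begin{theorem}[Vondr\'ak~\cite{V13}]\label{thm:symgap}
Let $(f,\Fcal)$ be strongly symmetric with symmetry gap $\gamma$, and let $\gamma'>\gamma$.
Every randomized algorithm that achieves an approximation of $\gamma'$ for maximizing non-negative submodular functions over the refinements of $\Fcal$ makes exponentially many value queries.
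\end{theorem}

\section{The Anchored Measured Greedy}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}.
We first describe and analyze the algorithm in terms of an abstract procedure that supplies anchors.
We then construct such a procedure for matroid bases.

\subsection{The Process}

Let
\[
\varphi(s)=\int_0^1e^{-(1-t)s}\,dt ,
\]
so that $\varphi(0)=1$ and $\varphi(s)=(1-e^{-s})/s$ for $s>0$.

\begin{definition}\label{def:anchor}
Let $\x,\y\in[0,1]^U$ and $0\le\rho\le1-\nicefrac1e$.
We say that $\y$ is a \emph{$\rho$-anchor} for $\x$ if every $i\in U$ satisfies:
\begin{enumerate}
\item[(i)] $y_i\ge1-e^{-x_i}$;
\item[(ii)] $(1-y_i)\,\varphi(1-x_i)\ge\rho$.
\end{enumerate}
A \emph{$\rho$-anchor procedure} receives a point $\x\in P$ and returns a point $\anchor(\x)\in P$ that is a $\rho$-anchor for $\x$.
\end{definition}

The \emph{trajectory} and the \emph{weight vector} of the pair $(\x,\y)$ are
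\begin{equation}\label{eq:traj}
y_i(t)=1-(1-y_i)\,e^{(1-t)x_i}\quad(0\le t\le1),
\qquad
g_i=\int_0^1e^{t-1}\Big(F(\y(t)\vee\1_{\{i\}})-F(\y(t))\Big)\,dt .
\end{equation}
The trajectory is non-decreasing and ends at $\y(1)=\y$.
Condition~(i) says that $\y(0)\ge\mathbf0$, so the trajectory stays in $[0,1]^U$.
Condition~(ii) will bound the damage that the trajectory does to the optimum.

Let $\Delta=\max\{f(S)\colon|S|\le1\}$.
Subadditivity gives $0\le f(S)\le n\Delta$ for every $S\subseteq U$.
If $\Delta=0$, then every base is optimal, so we assume that $\Delta>0$.

\begin{algorithm}[h]
\caption{Anchored Measured Greedy $(\Mcal,T,\anchor)$}\label{alg:main}
let $\x^1$ be any point of $P$, and set $\eta\leftarrow1/(n\Delta\sqrt T)$.

\For{$j=1,\dots,T$}{
$\y^j\leftarrow\anchor(\x^j)$.

sample $t\in[0,1]$ uniformly, and then $R\sim\y^j(t)$, where $\y^j(\cdot)$ is the trajectory of $(\x^j,\y^j)$.

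$\hat g^j_i\leftarrow e^{t-1}\big(f(R+i)-f(R)\big)$ for every $i\in U$.

$\x^{j+1}\leftarrow\Pi_P(\x^j+\eta\,\hat\g^j)$.
}
sample $J\in\{1,\dots,T\}$ uniformly.

\Return the base $A$ obtained from $\y^J$ by pipage rounding.
\end{algorithm}

\begin{lemma}\label{lem:main}
With a $\rho$-anchor procedure, Algorithm~\ref{alg:main} returns a base $A$ with
$\E[f(A)]\ge\rho f(O)-n^2\Delta/\sqrt T$.
If $f$ is monotone, then the same bound holds with $1-\nicefrac1e$ in place of $\rho$.
\end{lemma}

\subsection{Analysis of the Process}

We start by relating the value of an anchor to an arbitrary set $S$.
The error term is linear in $\1_S$.

\begin{lemma}\label{lem:linear}
Let $\x,\y\in[0,1]^U$ satisfy condition~(i), and let $\y(\cdot)$ and $\g$ be as in~\eqref{eq:traj}. For every $S\subseteq U$,
\[
F(\y)+\ip{\g}{\1_S-\x}\ \ge\ \int_0^1e^{t-1}F(\y(t)\vee\1_S)\,dt .
\]
\end{lemma}

\begin{proof}
Write $G(t)=F(\y(t))$ and $m_i(t)=F(\y(t)\vee\1_{\{i\}})-G(t)$.
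By~\eqref{eq:traj} we have $\dot y_i(t)=x_i(1-y_i(t))$.
By multilinearity we have $m_i(t)=(1-y_i(t))\,\partial_iF(\y(t))$.
The chain rule now gives $G'(t)=\sum_ix_im_i(t)$, and hence
\begin{equation}\label{eq:x}
\ip{\g}{\x}+\int_0^1e^{t-1}G(t)\,dt=\int_0^1\big(e^{t-1}G(t)\big)'\,dt=G(1)-\frac{G(0)}e\le F(\y).
\end{equation}
For every set $R$, submodularity implies $\sum_{i\in S}(f(R+i)-f(R))\ge f(R\cup S)-f(R)$.
Taking the expectation over $R\sim\y(t)$ gives $\sum_{i\in S}m_i(t)\ge F(\y(t)\vee\1_S)-G(t)$.
Therefore
\begin{equation}\label{eq:S}
\ip{\g}{\1_S}+\int_0^1e^{t-1}G(t)\,dt\ge\int_0^1e^{t-1}F(\y(t)\vee\1_S)\,dt .
\end{equation}
Subtracting~\eqref{eq:x} from~\eqref{eq:S} proves the lemma.
\end{proof}

Next we bound the right-hand side.
It is important here that the vector $\kappa$ of Lemma~\ref{lem:damage} does not depend on $t$.

\begin{lemma}\label{lem:key}
Let $\y$ be a $\rho$-anchor for $\x$, and let $\g$ be their weight vector. For every $S\subseteq U$,
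\[
F(\y)+\ip{\g}{\1_S-\x}\ge\rho f(S).
\]
If $f$ is monotone, then the same bound holds with $1-\nicefrac1e$ in place of $\rho$.
\end{lemma}

\begin{proof}
If $f$ is monotone, then $F(\y(t)\vee\1_S)\ge f(S)$.
The claim follows from Lemma~\ref{lem:linear}, since $\int_0^1e^{t-1}dt=1-\nicefrac1e$.

For general $f$, let $\kappa$ be the vector that Lemma~\ref{lem:damage} provides for $S$. For all $t$,
\[
F(\y(t)\vee\1_S)\ge\big(f(S)-\kappa(U)\big)+\sum_{i\in U}\kappa_i\,(1-y_i(t)).
\]
By~\eqref{eq:traj} and condition~(ii), every $i\in U$ satisfies
\[
\int_0^1e^{t-1}(1-y_i(t))\,dt=(1-y_i)\int_0^1e^{-(1-t)(1-x_i)}\,dt=(1-y_i)\,\varphi(1-x_i)\ge\rho .
\]
The numbers $f(S)-\kappa(U)$ and $\kappa_i$ are non-negative, and $\rho\le1-\nicefrac1e$. Thus
\[
\int_0^1e^{t-1}F(\y(t)\vee\1_S)\,dt\ge(1-\nicefrac1e)\big(f(S)-\kappa(U)\big)+\rho\,\kappa(U)\ge\rho f(S),
\]
and Lemma~\ref{lem:linear} completes the proof.
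\end{proof}

The linear term is small on average, by the regret bound of online gradient ascent~\cite{Z03}.
The short proof appears in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:regret}
In every run of Algorithm~\ref{alg:main}, $\ \frac1T\sum_{j=1}^T\ip{\hat\g^j}{\1_O-\x^j}\le n^2\Delta/\sqrt T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\g^j$ be the weight vector of $(\x^j,\y^j)$.
Condition on everything that happens before $t$ is sampled in iteration $j$.
This fixes $\x^j$ and $\y^j$, and by~\eqref{eq:traj} the conditional expectation of $\hat\g^j$ is $\g^j$.
Lemma~\ref{lem:key} with $S=O$ therefore gives
\[
\E[F(\y^j)]\ge\rho f(O)-\E\big[\ip{\hat\g^j}{\1_O-\x^j}\big],
\]
with $1-\nicefrac1e$ in place of $\rho$ if $f$ is monotone.
Average over $j$ and apply Lemma~\ref{lem:regret}.
Since $\y^J\in P$, Lemma~\ref{lem:pipage} shows that $A$ is a base and that $\E[f(A)]\ge\E[F(\y^J)]$.
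\end{proof}

\subsection{Anchors in the Base Polytope}

For the rest of this section, let
\[
c=\frac1{e-1},\qquad q=1-\frac1{\min\{\nu,\nu_0\}},\qquad\rho=\Big(\frac1q+c\Big)^{-1}=\min\{\alpha(\nu),\nicefrac1e\}.
\]
By the definition of $\nu$, there is a point $\z\in P$ with $z_i\le1-q$ for all $i$.

Condition~(ii) is a non-linear upper bound on $y_i$.
The next claim, proved in Appendix~\ref{app:proofs}, lets us replace it by a linear one.

\begin{claim}\label{cl:scalar}
For every $s\in[0,1]$, $\ (1+cs)\,\varphi(s)\ge1$.
\end{claim}

\begin{lemma}\label{lem:anchor}
There is a $\rho$-anchor procedure that runs in polynomial time.
\end{lemma}

\begin{proof}
Given $\x\in P$, define
\[
l_i=1-e^{-x_i}\qquad\text{and}\qquad u_i=1-\rho\,\big(1+c(1-x_i)\big).
\]
Every $\y$ with $\lo\le\y\le\up$ is a $\rho$-anchor for $\x$.
Indeed, condition~(i) is the lower bound, and condition~(ii) follows from the upper bound and Claim~\ref{cl:scalar} with $s=1-x_i$.
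It remains to check the three hypotheses of Lemma~\ref{lem:box}.

First, $\mathbf0\le\lo\le\up$.
To see this, let $s=1-x_i$. Since $\rho\le\nicefrac1e$ and $c\le1$,
\[
1-u_i=\rho(1+cs)\le e^{-1}(1+s)\le e^{s-1}=1-l_i .
\]
Second, $\lo\le\x$ and $\x\in P$.
Third, the definition of $\rho$ says that $c\rho+\rho/q=1$. Hence
\[
u_i=c\rho\,x_i+\frac\rho q\,(1-q)\ \ge\ c\rho\,x_i+\frac\rho q\,z_i .
\]
So $\up$ lies above a convex combination of $\x$ and $\z$, which is a point of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first show that $\Delta\le f(O)/q$.
Let $S$ be a set with $|S|\le1$.
It is independent, as there are no loops.
Apply Lemma~\ref{lem:box} with $\lo=\1_S$, and with $u_i=1$ on $S$ and $u_i=1-q$ elsewhere.
This is possible because $\up\ge\z$.
We obtain $\y\in P$ that equals $1$ on $S$ and is at most $1-q$ elsewhere.
Lemmas~\ref{lem:pipage} and~\ref{lem:damage} give
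\[
f(O)\ge F(\y)=F(\y\vee\1_S)\ge f(S)-(1-q)\,\kappa(U)\ge q\,f(S).
\]

Now run Algorithm~\ref{alg:main} with the procedure of Lemma~\ref{lem:anchor} and $T=\lceil n^4/(\varepsilon\rho q)^2\rceil$.
The error term of Lemma~\ref{lem:main} is then at most $\varepsilon\rho q\Delta\le\varepsilon\rho f(O)$.
This proves both approximation guarantees, since $\rho\le1-\nicefrac1e$.
Finally, $q\ge\min\{\nicefrac1n,1-\nicefrac1{\nu_0}\}$ and $\rho\ge q/(1+c)$, so $T$ is polynomial in $n$ and $\nicefrac1\varepsilon$.
\end{proof}

\section{Hardness}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $r\ge\nu$ be a large integer, and set
\[
d=\lceil(\nu-1)r\rceil\qquad\text{and}\qquad\beta=1-(1-\nicefrac1r)^r .
\]
The ground set $X$ is the disjoint union of
\[
X_1=\{a_1,\dots,a_r\},\qquad X_2=\{b_1,\dots,b_r\},\qquad H=\{h_1,\dots,h_r\},
\]
and a set $L$ of $d$ further elements.
The feasible sets are the bases of a partition matroid:
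\[
\Fcal=\big\{S\subseteq X\colon|S\cap X_1|=1,\ |S\cap X_2|=1,\ |S\cap(H\cup L)|=r-1\big\}.
\]
Writing $[\cdot]$ for the indicator of a condition, the objective is
\[
f(S)=r\sum_{i=1}^r[a_i\in S]\,[h_i\notin S]\ +\ \frac1\beta\sum_{v\in L}[S\cap X_2\ne\varnothing]\,[v\notin S].
\]
Each summand has the form $[S\cap Y\ne\varnothing]\,[v\notin S]$ with $v\notin Y$.
In such a function, the marginal value of an element of $Y$ is $[S\cap Y=\varnothing]\,[v\notin S]$, and that of $v$ is $-[S\cap Y\ne\varnothing]$.
Both are non-increasing in $S$.
Hence $f$ is non-negative and submodular.

Let $\Gcal$ be the group generated by the permutations of $X_2$, the permutations of $L$, and the permutations of the pairs $(a_i,h_i)$.
Its orbits are $X_1$, $X_2$, $H$ and $L$.
The function $f$ is invariant under $\Gcal$, and membership in $\Fcal$ depends only on the number of elements taken from each orbit.
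So the instance is strongly symmetric.

A symmetric point $\bar\x\in P(\Fcal)$ equals $\nicefrac1r$ on $X_1\cup X_2$.
It has a value $x_H$ on $H$ and a value $x_L$ on $L$, where $r\,x_H+d\,x_L=r-1$.
A set $R\sim\bar\x$ meets $X_2$ with probability $\beta$, and therefore
\[
F(\bar\x)=r\cdot r\cdot\frac1r\,(1-x_H)+\frac1\beta\cdot d\cdot\beta\,(1-x_L)=r+d-(r-1)=d+1 .
\]
On the other hand, the set $\{a_1,b_1,h_2,\dots,h_r\}$ is feasible and has value $r+d/\beta$.
The symmetry gap is thus at most $(d+1)/(r+d/\beta)$.
As $r\to\infty$, we have $d/r\to\nu-1$ and $1/\beta\to1+\frac1{e-1}$, so this bound tends to
\[
\frac{\nu-1}{\nu+\frac{\nu-1}{e-1}}=\alpha(\nu).
\]
Fix $r$ so that the symmetry gap is smaller than $\alpha(\nu)+\delta$.

The $N$-fold refinement of $\Fcal$ is again the family of bases of a partition matroid.
Its parts have sizes $Nr$, $Nr$ and $N(r+d)$, and a base takes $N$, $N$ and $N(r-1)$ elements from them.
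In a uniformly random base, every element appears with probability at most $\max\{\frac1r,\frac{r-1}{r+d}\}\le\nicefrac1\nu$.
So every refinement has fractional base packing number at least $\nu$, and Theorem~\ref{thm:symgap} completes the proof.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{The Correlation Gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\rho=1-e^{-(1-p)}$, which is at most $1-\nicefrac1e$.
The point $\x$ is a $\rho$-anchor for itself.
Indeed, $x_i\ge1-e^{-x_i}$, and
\[
(1-x_i)\,\varphi(1-x_i)=1-e^{-(1-x_i)}\ge\rho .
\]
By Lemma~\ref{lem:key}, there is a single vector $\g$ such that $F(\x)+\ip{\g}{\1_S-\x}\ge\rho f(S)$ for all $S\subseteq U$.
Let $S$ be a random set with marginals $\x$ and $\E[f(S)]=f^+(\x)$.
The linear term has expectation zero, so $F(\x)\ge\rho f^+(\x)$.
\end{proof}

For completeness, we recall why the constant cannot be improved for $0<p<1$~\cite{CL24,OV11}.
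Take $f(S)=[S\cap Y\ne\varnothing]\,[v\notin S]$ for a large set $Y$.
Let $x_v=p$, and let $x_i=(1-p)/|Y|$ on $Y$.
Choosing exactly one element of $Y+v$ according to $\x$ shows that $f^+(\x)\ge1-p$.
As $|Y|$ grows, $F(\x)$ tends to $(1-p)(1-e^{-(1-p)})$.

\subsection{Fair Selection}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
We may assume that a fair set exists and that $1\le k\le n$.
Add a group $U_0$ of $3k$ dummy elements that contribute nothing to $f$, with bounds $\underline k_0=0$ and $\overline k_0=k$.
Let $\Bcal$ be the family of sets of size exactly $k$ that meet the bounds of all groups.
Deleting the dummy elements maps $\Bcal$ onto the fair sets and preserves values.

The family $\Bcal$ satisfies the base exchange axiom.
To see this, let $B,B'\in\Bcal$, and let $i\in B\setminus B'$ belong to $U_j$.
If $B'\setminus B$ has an element in $U_j$, then we exchange $i$ for it.
Otherwise $|B\cap U_j|>|B'\cap U_j|\ge\underline k_j$.
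Some other group then satisfies $|B\cap U_{j'}|<|B'\cap U_{j'}|\le\overline k_{j'}$, and we exchange $i$ for an element of $(B'\setminus B)\cap U_{j'}$.

Consider the random base that takes $\underline k_j$ uniformly chosen elements from each original group, and is completed by uniformly chosen dummy elements.
It contains each element with probability at most $\max\{1-q,\nicefrac13\}$.
Hence $\nu\ge\min\{1/(1-q),3\}$.
Since $\alpha(1/(1-q))=\alpha_q$ and $3>\nu_0$, Theorem~\ref{thm:alg} gives the claimed approximation.

For the hardness, use the instances of Section~\ref{sec:hard} with $\nu=1/(1-q)$.
Let the groups be the three parts, and let both bounds of each group equal the number of elements that a base takes from it.
Let $k$ be the rank.
The fair sets are then exactly the bases, and the excess ratio is at least $q$.
\end{proof}

\appendix

\section{Properties of Matroids and Submodular Functions}\label{app:properties}

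\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $\operatorname{rk}$ be the rank function, and let
\[
P_{\Ical}=\{\y\ge\mathbf0\colon\y(S)\le\operatorname{rk}(S)\text{ for all }S\subseteq U\}.
\]
Recall that $P=\{\y\in P_{\Ical}\colon\y(U)=k\}$~\cite{S03}.
Start from $\y=\lo$, which lies in $P_{\Ical}$.
Raise each coordinate in turn as far as the constraints $\y\le\up$ and $\y\in P_{\Ical}$ allow.
Each step takes one submodular minimization.

At the end, every $i$ with $y_i<u_i$ lies in a tight set, that is, a set $S$ with $\y(S)=\operatorname{rk}(S)$.
By the submodularity of $\operatorname{rk}$, the union $S^*$ of all tight sets is tight.
Let $\x'\in P$ be a point with $\x'\le\up$. Then
\[
\y(U)=\operatorname{rk}(S^*)+\up(U\setminus S^*)\ge\x'(S^*)+\x'(U\setminus S^*)=k ,
\]
and so $\y\in P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:damage}]
For $Y\subseteq U\setminus S$, let $h(Y)=\min\{f(S\cup Y')\colon Y'\subseteq Y\}$.
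The function $h$ is non-negative and non-increasing, and $h(\varnothing)=f(S)$.
It is also submodular.
Indeed, if $Y_1'$ and $Y_2'$ attain the minima for $Y_1$ and $Y_2$, then
\[
h(Y_1)+h(Y_2)\ge f\big(S\cup Y_1'\cup Y_2'\big)+f\big(S\cup(Y_1'\cap Y_2')\big)\ge h(Y_1\cup Y_2)+h(Y_1\cap Y_2).
\]
Enumerate $U\setminus S$ as $v_1,\dots,v_m$, and let $V_j=\{v_1,\dots,v_j\}$.
Set $\kappa_{v_j}=h(V_{j-1})-h(V_j)$, and set $\kappa_i=0$ for $i\in S$.
Then $\kappa\ge\mathbf0$ and $\kappa(U)=f(S)-h(V_m)\le f(S)$.
For every $Y\subseteq U\setminus S$, the submodularity of $h$ gives
\[
f(S\cup Y)\ge h(Y)=f(S)+\sum_{v_j\in Y}\big(h(Y\cap V_j)-h(Y\cap V_{j-1})\big)\ge f(S)-\kappa(Y).
\]
Take $Y=R\setminus S$ with $R\sim\w$, and average.
\end{proof}

\section{Proofs from Section~\ref{sec:alg}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
All values of $f$ lie in $[0,n\Delta]$, so $\|\hat\g^j\|_2^2\le n^3\Delta^2$.
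Projecting onto $P$ does not increase the distance to $\1_O\in P$. Hence
\[
\|\x^{j+1}-\1_O\|_2^2\le\|\x^j-\1_O\|_2^2-2\eta\,\ip{\hat\g^j}{\1_O-\x^j}+\eta^2n^3\Delta^2 .
\]
Sum over $j$, and use $\|\x^1-\1_O\|_2^2\le n$ and $\eta=1/(n\Delta\sqrt T)$, to obtain
\[
\sum_{j=1}^T\ip{\hat\g^j}{\1_O-\x^j}\le\frac n{2\eta}+\frac{\eta\,T\,n^3\Delta^2}2=n^2\Delta\sqrt T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:scalar}]
The claim holds with equality at $s=0$.
For $s>0$ it is equivalent to $\psi(s)\ge0$, where $\psi(s)=(1+cs)(1-e^{-s})-s$.
Using $c=1/(e-1)$, we compute
\[
\psi(0)=\psi'(0)=\psi(1)=0\qquad\text{and}\qquad\psi''(s)=c\,e^{-s}\,(3-e-s).
\]
On $[0,3-e]$ the function $\psi$ is convex and starts with value and slope zero, so it is non-negative there.
On $[3-e,1]$ it is concave and non-negative at both ends, so it is non-negative there as well.
\end{proof}

\end{document}
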